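\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\shc}{\mathrm{sc}}
\newcommand{\spc}{\mathrm{sc}^{\mathrm{sp}}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\HFred}{\mathit{HF}_{\mathrm{red}}}

\title[Mazur manifolds and corks with given shadow complexities]
{Mazur manifolds with shadow complexity one and corks with any shadow complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the acyclic 4-manifolds with shadow complexity at most one, up to homeomorphism and up to diffeomorphism. Each is determined by its boundary, so no two of them form an exotic pair. This is sharp: for every $n\geq 2$ there are infinitely many exotic pairs of Mazur manifolds with shadow complexity exactly $n$. We also find infinitely many Mazur type corks with shadow complexity exactly $n$ for every $n\geq 1$, and we confine the corks with special shadow complexity one to five one-parameter families and a finite set.
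\end{abstract}

\maketitle

\section{Introduction}

\textit{Corks} lie behind every exotic pair of simply connected closed 4-manifolds. By a theorem of Matveyev \cite{Mat96} and of Curtis, Freedman, Hsiang and Stong \cite{CFHS96}, one member of such a pair turns into the other when a suitable contractible submanifold is reglued by an involution of its boundary. The submanifold may be taken to be Stein \cite{AM98}. The earliest example, due to Akbulut \cite{Akb91}, is a Mazur manifold. Contractible 4-manifolds can also form exotic pairs themselves, as shown by Akbulut and Ruberman \cite{AR16}, and Hayden, Mark and Piccirillo \cite{HMP21} found such pairs among Mazur manifolds.

Turaev's \textit{shadows} \cite{Tur94} allow us to ask how simple these examples can be. The \textit{shadow complexity} $\shc(M)$ is the least number of true vertices of a shadow of $M$, and $\spc(M)$ is the same minimum taken over special shadows \cite{Cos06}. Naoe proved that the 4-ball is the only acyclic 4-manifold with $\shc=0$ \cite{Nao17}. Koda and Naoe proved that it is the only one with $\shc\leq 2$ and boundary $S^3$ \cite{KN20}.

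By Ikeda \cite{Ike71}, the acyclic special polyhedra with one true vertex are the abalone $A$ and one other, $\tilde A$. Naoe \cite{Nao15} studied the 4-manifolds $A(m,n)$ and $\tilde A(m,n-\frac12)$ obtained from them, where the arguments are the gleams of the two regions. We merge the two families by writing
\[
W(m,2n)=A(m,n),\qquad W(m,2n-1)=\tilde A(m,n-\tfrac12).
\]
He showed that $W(m,q)$ is Mazur type for $m\neq0$, that within each family its homeomorphism type determines $m$, and that $W(m,-3)$ is a cork for $m<0$.

We begin by completing this classification. Unless stated otherwise, homeomorphisms and diffeomorphisms preserve orientation. Since $-W(m,q)\cong W(-m,-q)$, nothing is lost by this convention.

\begin{theorem}\label{thm:special}
Let $m\neq 0$. The following are equivalent.
\begin{enumerate}
\item $W(m,q)$ and $W(m',q')$ are diffeomorphic.
\item $\partial W(m,q)$ and $\partial W(m',q')$ are homeomorphic.
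\item Either $(m',q')=(m,q)$, or $|m|=1$ and $(m',q')=(-m,q+7m)$.
\end{enumerate}
\end{theorem}

The coincidence in (3) is Naoe's, and he left open whether there are others \cite[Remark 3.4]{Nao15}. Within one family, the theorem also follows from \cite{Nao15} and a result of Daemi, Miller Eismeier and Lidman \cite[Theorem 1.8]{DMEL}; see also Baldwin and Sivek \cite{BS} and, for $|m|=1$, Calcut and Du \cite{CD}. The new part is the comparison of the two families.

Our main result treats all shadows with one true vertex. Let $W(m,q;J_1,J_2)$ be obtained from $W(m,q)$ by tying a knot $J_i$ into the attaching circle of the 2-handle of the $i$-th region. Let $U$ be the unknot, $K_0$ the square knot and $C_r(J)$ the $(2,r)$-cable of $J$, where $r$ is odd. Let $\G$ be the smallest class of knots which contains $U$ and is closed under connected sums and all the $C_r$.

\begin{theorem}\label{thm:main}$ $
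\begin{enumerate}
\item An acyclic 4-manifold has shadow complexity at most $1$ if and only if it is diffeomorphic to $W(m,q;J_1,J_2)$ for some $m,q\in\Z$ and $J_1,J_2\in\G$.
\item For $J\in\G$ and $\varepsilon_i=\pm1$ there are diffeomorphisms
\begin{enumerate}
\item[(a)] $W(0,q;U,J)\cong B^4$,
\item[(b)] $W(\pm1,q;U,J)\cong W(\mp1,q\pm7;U,J)$,
\item[(c)] $W(0,0;C_{\varepsilon_1}\cdots C_{\varepsilon_k}(K_0),U)\cong W(0,0;C_{\varepsilon_k}\cdots C_{\varepsilon_1}(K_0),U)$.
\end{enumerate}
\item If two of the manifolds in (1) have homeomorphic boundaries, then their parameters are equal or they are identified by (a), (b) or (c).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rigid}
Acyclic 4-manifolds with shadow complexity at most $1$ are diffeomorphic if their boundaries are homeomorphic. In particular, no two of them form an exotic pair.
\end{corollary}

Very few of the $W(m,q)$ are corks.

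\begin{theorem}\label{thm:few}
For all but finitely many pairs $(m,q)$ with $q\notin\{0,\pm1,\pm3\}$, every diffeomorphism of $\partial W(m,q)$ extends to a diffeomorphism of $W(m,q)$.
\end{theorem}

The values $q=\pm3$ must be excluded by \cite{Nao15}, and $q=\pm1$ by a result of Dai, Hedden and Mallick \cite[Theorem 1.8]{DHM}. Theorem \ref{thm:few} falls short of a complete list of corks. We do not determine the finite set, and we do not decide all members of the five excluded families.

Next we turn to larger complexities. Naoe \cite{Nao17b} constructed, for each $n$, infinitely many corks with $2n\leq\spc\leq O(n^{3/2})$. We realize every value of the shadow complexity, and we show that Corollary \ref{cor:rigid} fails at every higher value.

\begin{theorem}\label{thm:all}$ $
\begin{enumerate}
\item For every $n\geq1$ there are infinitely many mutually non-homeomorphic Mazur type corks with $\shc=n$ and $n\leq\spc\leq n+2$.
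\item For every $n\geq2$ there are infinitely many exotic pairs of Stein Mazur manifolds in which both members have $\shc=n$.
\end{enumerate}
Hence the least shadow complexity of an exotic pair of contractible 4-manifolds is $2$.
\end{theorem}

The last statement answers, for contractible manifolds, Costantino's question on the least complexity of an exotic pair \cite{Cos06}, \cite[Question 1.2]{Nao17b}.

Finally, let $B(l,m,n)$ be the 4-manifold obtained from Bing's house, where $m$ and $n$ are the gleams of the two partitions. In \cite{Nao15} it is shown to be Mazur type when $|m|,|n|\geq3$, and when $l=0$ and $mn>0$.

\begin{theorem}\label{thm:Bing}
$B(l,m,n)$ is Mazur type if $mn\neq0$, and is the 4-ball otherwise.
\end{theorem}

Section \ref{sec:prelim} collects facts on shadows and corks, and describes the tangle which appears in all our Kirby diagrams. The proofs are in Section \ref{sec:proofs}. We identify $\partial W(m,q)$ with a surgery on a pretzel knot, and distinguish boundaries by Ohtsuki's invariants, Heegaard Floer homology and JSJ decompositions. Theorem \ref{thm:main}(1) refines the decomposition used in \cite{KN20}. The idea of inserting a knot exterior to control the symmetries of the boundary comes from \cite{AR16}, and the use of volume to bound complexity comes from \cite{CT08,Nao17b}.

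\section{Preliminaries}\label{sec:prelim}

All 4-manifolds are smooth, compact and oriented. We write $E(J)$ for the exterior of a knot $J$, and $\mu_J,\lambda_J$ for its meridian and longitude. Numbers of cited statements refer to the arXiv versions.

\subsection{Shadows}
We use the terminology of \cite[Section 2]{Nao15} and \cite{KN20}, and the following facts.

\begin{itemize}
\item[(S1)] If $\shc(M)=n\geq1$, then $M$ has a shadow with $n$ true vertices and empty boundary \cite[Lemma 1.3]{KN20}.

\item[(S2)] A circle in a region of an acyclic simple polyhedron splits it into an acyclic part and a homology circle whose first homology it generates. An acyclic simple polyhedron without true vertices has nonempty boundary. Suppose that an acyclic simple polyhedron has one true vertex and empty boundary. Then a neighborhood of the singular component through the vertex has two boundary circles, and each bounds an acyclic piece \cite[Lemmas 2.7--2.9]{KN20}.

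\item[(S3)] Let $P_i$ be a shadow of $M_i$ with a boundary knot $J_i$, for $i=1,2$. Gluing $P_1$ to $P_2$ along these knots gives a shadow of the manifold obtained by identifying tubular neighborhoods of $J_1$ and $J_2$. This manifold is $M_1\natural M_2$ with a 2-handle attached along $J_1\#J_2$, and the gleam records the framing \cite[Lemmas 1.1, 1.2]{KN20}.

\item[(S4)] Let $X$ be a neighborhood of a singular component with $k\geq1$ true vertices, and $H$ its 4-dimensional thickening. Then $\partial H\setminus\partial X$ is hyperbolic of volume $2k\voct$. For every $M$ we have $\vtet\|\partial M\|\leq2\voct\,\shc(M)$ \cite[Section 3]{CT08}.
\end{itemize}
Here $\vtet$ and $\voct$ are the volumes of the regular ideal tetrahedron and octahedron. Recall that $\vtet\|Y\|$ is the total volume of the hyperbolic pieces of $Y$.

\subsection{From a shadow to a Kirby diagram}
Let $T_0\subset S^2\times[0,1]$ be the planar tangle consisting of a \textit{cap} with both ends on the bottom, a \textit{cup} with both ends on the top, and a vertical strand. Join the highest point $p$ of the cap to the lowest point $p'$ of the cup by a vertical arc $\alpha$. Let $\Delta$ be a thin disk which contains $\alpha$, is perpendicular to the plane of the picture, and meets $T_0$ only in $p$ and $p'$. Put $\kappa=\partial\Delta$. Let $T_m$ be the result of $m$ right-handed full twists along $\Delta$, that is, of $(-1/m)$-surgery on $\kappa$.

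\begin{lemma}\label{lem:cancel}
Suppose that a disk region with gleam $m\in\Z$ is attached once along a loop $a$ of the singular set, based at a true vertex. Cancel its 2-handle with the 1-handle of $a$. Then the part of the attaching link over the vertex becomes $T_m$. For $m=0$, the belt circle of the cancelled 2-handle becomes $\kappa$.
\end{lemma}

\begin{proof}
The 0-handle at the vertex is the cone on $(S^3,\Gamma)$, where $\Gamma$ is the complete graph on four vertices $a^\pm,b^\pm$, drawn on the equatorial sphere. The 1-handles are attached to balls around these vertices. The attaching link consists of the six edges of $\Gamma$ and three strands over each 1-handle. No braiding has to be specified, since a mapping class of the sphere with three marked points is determined by its permutation.

The given region corresponds to the edge $a^+a^-$, closed up over the handle $a$. As its gleam is an integer, the 3-dimensional thickening of $a$ is orientable, and gleam $0$ is the framing given by the boundary surface. So for $m=0$ the cancellation takes place in this thickening. It replaces the edge $a^+a^-$ by two planar strands, one on each side, and the belt circle surrounds them. One strand joins the edges $b^+a^\pm$ to form the cap, and the other joins the edges $b^-a^\pm$ to form the cup. The edge $b^+b^-$ is the vertical strand. Finally, adding $m$ to a framing performs $(-1/m)$-surgery on the belt circle.
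\end{proof}

\begin{lemma}\label{lem:hyp}
Stack $T_{m_1},\dots,T_{m_k}$ cyclically, with arbitrary permutations of their ends, to form a link in $S^1\times S^2$. If every $m_i\neq0$, then the link is hyperbolic.
\end{lemma}

\begin{proof}
Close up $T_m$ by the identity. The exterior of the vertical circle is a solid torus, so the link exterior is that of a twisted Whitehead link. For $m\neq0$ this is a nontrivial two-bridge link with linking number zero, hence hyperbolic \cite{Men84}. The level sphere gives an incompressible thrice-punctured sphere. By Adams \cite{Ada85}, cutting hyperbolic manifolds along such spheres and regluing them by any homeomorphisms gives a hyperbolic manifold. (Calcut and Du \cite{CD} apply this to Mazur's knot.)
\end{proof}

\subsection{Mazur manifolds and corks}
As in \cite{Nao15}, a \textit{Mazur manifold} is a contractible 4-manifold other than $B^4$ which is built from $S^1\times B^3$ and one 2-handle. It is \textit{Mazur type} if its boundary is not $S^3$. A \textit{cork} is a contractible Stein domain with an involution of its boundary that extends to no diffeomorphism.

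Every homeomorphism between the boundaries of contractible 4-manifolds extends to a homeomorphism \cite{Fre82}. Attaching a 2-handle to $S^1\times B^3$ along a Legendrian knot, with framing less than its Thurston--Bennequin number $tb$, gives a Stein domain \cite{Gom98}. If a Legendrian knot in the boundary of a contractible Stein domain is smoothly slice in it, then $tb\leq-1$ \cite{AM97}.

\section{Proofs}\label{sec:proofs}

We first treat shadows with one true vertex, and then those with more.

\subsection{The case of $1$ true vertex}
The singular set of $A$ and of $\tilde A$ is a wedge of two circles $a,b$. The first region is attached along $a$. The second is attached along $abab^{-2}$ in $A$, and along $aba^{-1}b^{-2}$ in $\tilde A$. Thus $W(m,q)$ is $H=\natural_2S^1\times B^3$ with 2-handles attached along two knots $L_1,L_2$.

Let $N$ be the exterior of $L_1\cup L_2$. Let $f_i$ be the meridian of $L_i$, let $\ell_i$ be its framing curve, and let $\gamma_i$ be the belt circle of its 2-handle. By (S3),
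\begin{equation}\label{eq:splice}
\partial W(m,q;J_1,J_2)=N\cup E(J_1)\cup E(J_2),\qquad \mu_{J_i}=f_i,\quad \lambda_{J_i}=\ell_i
\end{equation}
as slopes. This is the splice of $\partial W(m,q)$ with $J_1$ and $J_2$ along $\gamma_1$ and $\gamma_2$. Since the first 2-handle cancels the 1-handle $a$, each $W(m,q;J_1,J_2)$ is a Mazur manifold or a ball. If $m=0$ and $J_1=U$, then by Lemma \ref{lem:cancel} the remaining attaching circle meets a level sphere once. This proves Theorem \ref{thm:main}(2)(a).

Let $K_q$ be the pretzel knot $P(3,-3,q)$, whose third column is a band with $q$ right-handed half twists. The mirror image of $K_q$ is $K_{-q}$. The knot $K_0$ is the square knot, and $K_1,K_2,K_3$ are $6_1,8_{20},9_{46}$ up to mirror image. For $q\neq0$, $K_q$ is a nontrivial slice two-bridge or Montesinos knot, hence hyperbolic \cite{Men84,Oer84}.

Cutting the band gives the two-component unlink. So the Conway polynomial of $K_q$ is $(1+z^2)^2$ for even $q$ and $1-2z^2$ for odd $q$. We normalize the Jones polynomial as in \cite{LW99}, by $tV_+-t^{-1}V_-=(t^{1/2}-t^{-1/2})V_0$. Then $V(K_{q+2})-1=t^2(V(K_q)-1)$, and the values for $K_0$ and $K_{\pm1}$ give
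\begin{equation}\label{eq:Jones}
V(K_q)=1+(-t)^q\bigl(2-t-t^{-1}+t^2+t^{-2}-t^3-t^{-3}\bigr).
\end{equation}
In particular the knots $K_q$ are mutually distinct.

\begin{lemma}\label{lem:pretzel}
In $\partial W(0,q)=S^3$, the knot $\gamma_1$ is $K_q$, and $\gamma_2$ encircles its third column. Hence $\partial W(m,q)=S^3_{-1/m}(K_q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cancel}, $L_2$ becomes a closure of $T_0$ in $S^1\times S^2$, and $\gamma_1=\kappa$. As $L_2$ is connected, one end of the vertical strand is joined to the cap and the other to the cup, and the remaining ends of the cap and cup are joined together. So we may draw $L_2$ as a zigzag without crossings in the annulus $S^1\times\R\subset S^1\times S^2$. In this picture the vertical strand runs diagonally from the right of the cap to the left of the cup, and passes under $\alpha$ at one point $x$. The disk $\Delta$ may acquire half twists along $\alpha$.

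In the universal cover, let the $i$-th lift of $\alpha$ run from $p_i$ through $x_i$ to $p'_i$. These points occur along $L_2$ in the order
\[
\dots,\ p_0,\ p'_{-1},\ x_0,\ p_1,\ p'_0,\ \dots.
\]
Straighten $L_2$ inside the annulus to $S^1\times\{0\}$, where $S^1=\R/\Z$, and put $p,p',x$ at heights $0,\frac13,\frac23$. Then $\alpha$ rises monotonically from height $0$ to height $\frac43$. It stays on one side of $L_2$ until height $\frac23$, and on the other side afterwards.

The knot $\kappa$ is the band sum along $\alpha$ of the meridians of $L_2$ at $p$ and $p'$. In the solid torus $R$ complementary to $L_2$, these meridians are large horizontal circles at heights $0$ and $\frac13$. The band leaves the lower circle on the left and passes up through the upper circle. It then goes around $R$, passes up through the lower circle on the right, and ends on the right of the upper circle.

Push all twists of the band to height $\frac23$. Between heights $-\frac16$ and $\frac12$ we now see a reef knot. The vertical plane containing the two pieces of $\alpha$ is a plane of symmetry, and cuts it into two rational tangles of denominator $3$ which are mirror images. Surgery on $L_2$ embeds $R$ as an unknotted solid torus in $S^3$, so the rest of $\kappa$ is an unknotted twisted band. Thus $\kappa=K_{r(q)}$ for some integer $r(q)$. The curve $\gamma_2$ is a meridian of $R$, and at height $\frac23$ it encircles the band.

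Raising the gleam by $1$ is $(-1)$-surgery on $\gamma_2$, so $r(q+2)=r(q)+2$. Negating the gleams reverses the orientation, so $r(-q)=-r(q)$. Hence $r(q)=q$.
\end{proof}

\begin{lemma}\label{lem:Ohtsuki}
Put $s=(-1)^q$. The first two Ohtsuki invariants of $\partial W(m,q)$ are
\[
\lambda_1=-12ms,\qquad \lambda_2=210m^2+6ms(1-2q-7m).
\]
The value of $\lambda_1$ on $\partial W(m,q;J_1,J_2)$ is also $-12ms$.
\end{lemma}

\begin{proof}
Let $v_i$ be the $i$-th derivative of $V(K;e^h)$ at $h=0$, and $c_4$ the coefficient of $z^4$ in the Conway polynomial. By Lin and Wang \cite[Theorem 4.3]{LW98}, $S^3_{1/k}(K)$ has
\[
\lambda_1=-kv_2,\qquad
\lambda_2=\frac k2v_2-\frac k3v_3+k^2\Bigl(v_2+\frac53v_2^2-60c_4\Bigr).
\]
By \eqref{eq:Jones}, $V(K_q;e^h)=1+se^{qh}(-6h^2+O(h^4))$. So $v_2=-12s$ and $v_3=-36qs$, while $c_4=(1+s)/2$. Now put $k=-m$. The last assertion holds because $\lambda_1$ is six times the Casson invariant, which is additive under splicing \cite{BN90}.
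\end{proof}

\begin{lemma}\label{lem:HF}
Let $|m|\geq2$. Then $\HFred(\partial W(m,q))$ is supported in a single degree if and only if $q$ is odd.
\end{lemma}

\begin{proof}
We use coefficients in $\mathbb F=\Z/2$. The property does not depend on the orientation, so it suffices to consider $S^3_{1/k}(K_q)$ with $k\geq2$.

Adding full twists to a band joining two unlinked unknots does not change knot Floer homology \cite[Theorem 1]{HW18}. As $K_0$ and $K_1$ are alternating, every $K_q$ is thin \cite{OS03}. It is also slice. By Petkova \cite{Pet13}, $\mathit{CFK}^\infty(K_q)$ is therefore the sum of the complex of the unknot and some $1\times1$ squares, which are determined by the Alexander polynomial $\Delta_{K_q}$. The quotient $(\Delta_{K_q}-1)/(t-2+t^{-1})$ is $-2$ for odd $q$ and $t+t^{-1}$ for even $q$. So for odd $q$ there are two identical squares centered in Alexander grading $0$. For even $q$ there is one square centered in each of the gradings $\pm1$.

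By \cite{OS11}, $\mathit{HF}^+(S^3_{1/k}(K_q))$ is the homology of a mapping cone
\[
\bigoplus_{i\in\Z}(i,\mathcal A^+_{\lfloor i/k\rfloor})\longrightarrow\bigoplus_{i\in\Z}(i,\mathcal B^+),
\]
where the $i$-th summand on the left maps to the $i$-th and $(i+1)$-st on the right. The grading shifts $d_i$ of the left summands satisfy $d_{i+1}=d_i+2\lfloor i/k\rfloor$. The unknot summand contributes exactly the tower. A square centered at $j$ contributes one $\mathbb F$ to $H_*(\mathcal A^+_j)$, and nothing to the other $H_*(\mathcal A^+_{j'})$ or to $H_*(\mathcal B^+)$.

For odd $q$, the reduced part thus comes from $0\leq i<k$, where $d_i$ is constant. For even $q$, the indices $i=k$ and $i=k+1$ both give copies of $\mathcal A^+_1$, and their contributions differ in degree by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Clearly (1) implies (2). Assume (2). By Lemma \ref{lem:Ohtsuki},
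\[
(-1)^qm=(-1)^{q'}m',\qquad 2q+7m=2q'+7m'.
\]
If $q$ and $q'$ have the same parity, then $(m',q')=(m,q)$. Otherwise $(m',q')=(-m,q+7m)$, and Lemma \ref{lem:HF} forces $|m|=1$. This proves (3).

It remains to construct the diffeomorphism for $m=\pm1$. A half twist of the two ends of the cup turns $T_m$ into $T_{-m}$; for rational tangles this is the identity $1/(\frac12-1)=-2$. It also reverses the direction in which $L_2$ runs through the cup, and so interchanges the words $abab^{-2}$ and $aba^{-1}b^{-2}$. Hence the knot in $S^1\times S^2$ given by one polyhedron with gleam $m$ is equivalent to the knot given by the other with gleam $-m$. The equivalence extends over $S^1\times B^3$.

So there is a $q'$ of parity opposite to $q$ such that $W(m,q;U,J)\cong W(-m,q';U,J)$ for all invertible knots $J$. Taking $J=U$ and using the first paragraph, we get $q'=q+7m$.
\end{proof}

Knots in $\G$ are invertible, so this also proves Theorem \ref{thm:main}(2)(b).

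\begin{lemma}\label{lem:G}
A 4-manifold whose shadow $Q$ is acyclic, has no true vertices and has a single boundary circle is a ball, and $\partial Q\in\G$. Every knot in $\G$ arises in this way.
\end{lemma}

\begin{proof}
Cut $Q$ along circles in its regions into disks, pairs of pants, M\"obius bands and neighborhoods of singular circles \cite{Mar11}. The last are of three kinds, $Y_{111}$, $Y_{12}$ and $Y_3$, where the indices are the degrees of the boundary circles over the core. We use induction on the number of pieces.

Let $Z$ be the piece containing $\partial Q$, and let $\delta$ be another boundary circle of $Z$. By (S2), one side of $\delta$ is a homology circle. Capping this side by a disk gives an acyclic polyhedron without true vertices, which must have boundary. So this side contains $\partial Q$, and the side beyond $Z$ is acyclic with the single boundary circle $\delta$.

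It follows that $Z$ becomes acyclic when its boundary circles other than $\partial Q$ are capped by disks. Thus $Z$ is a disk, a pair of pants, or $Y_{12}$ with $\partial Q$ of degree $2$. A disk gives $(B^4,U)$. A pair of pants gives the boundary sum of two balls and the connected sum of their knots.

The thickening of $Y_{12}$ is $S^1\times B^3$, and $\partial Y_{12}$ consists of $S^1\times\{\mathrm{pt}\}$ and a $(2,r)$-curve around it. Gluing it to $(B^4,J)$ gives $(B^4,C_r(J))$, and a change of gleam by $1$ changes $r$ by $2$. The same three constructions produce every knot in $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $\shc(M)=0$, then $M\cong B^4$ \cite{Nao17}. If $\shc(M)=1$, take a shadow with one true vertex and empty boundary, by (S1). By (S2) it is obtained from an acyclic special polyhedron, which is $A$ or $\tilde A$, by replacing a disk in each region with a polyhedron as in Lemma \ref{lem:G}. By (S3), $M$ has the stated form. The converse follows from Lemma \ref{lem:G} and (S3).

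\medskip
(2) Only (c) remains. The pattern $C_\varepsilon$ together with its axis is the torus link $T(2,4\varepsilon)$, whose components are unknotted and can be exchanged by an isotopy. Splice the links $T(2,4\varepsilon_1),\dots,T(2,4\varepsilon_k)$ in a chain. We get a link $\Lambda_1\cup\Lambda_2$ of two unknots. Splicing $K_0$ to $\Lambda_2$ turns $\Lambda_1$ into $C_{\varepsilon_1}\cdots C_{\varepsilon_k}(K_0)$. Splicing $K_0$ to $\Lambda_1$ turns $\Lambda_2$ into $C_{\varepsilon_k}\cdots C_{\varepsilon_1}(K_0)$.

Let $H'$ be $H$ with only the second 2-handle attached, for $q=0$. Glue two copies of $H'$ to $B^4$ by identifying a neighborhood of $L_1$, framed by gleam $0$, with one of $\Lambda_i$, framed by $0$. Gluing only one copy gives $W(0,0)\cong B^4$, and splices $K_0$ to that component. So the two orders of gluing give the two sides of (c).

\medskip
(3) By (a) and (b), every manifold under consideration is $B^4$ or of one of the following types.
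\begin{itemize}
\item[I.] $J_1=J_2=U$, $mq\neq0$ and $(m,q)\neq\pm(-1,7)$.
\item[II.] $J_1,J_2\neq U$; or $J_1\neq U=J_2$ and $q\neq0$; or $J_1=U\neq J_2$ and $m\neq0$.
\item[III.] $q=0$, $J_2=U$ and $(m,J_1)\neq(0,U)$.
\end{itemize}
Toroidal surgeries on two-bridge and Montesinos knots are classified in \cite{BW01} and \cite[Theorem 1.1]{Wu11}. Up to mirror image, these lists contain just one surgery $S^3_{1/k}(K_q)$ with $kq\neq0$, and it has $|q|=7$ and $|k|=1$. It must be $\partial W(-1,7)\cong\partial W(1,0)$, which is toroidal as we see below.

So boundaries of type I contain no incompressible torus, and they are not $S^3$ by Lemma \ref{lem:Ohtsuki}. We will see that types II and III contain such tori, and that of these only type II has a hyperbolic piece. Hence we need only compare manifolds of the same type. Type I is covered by Theorem \ref{thm:special}.

\smallskip
\textit{Type II.} In the three cases, the complement of the nontrivial knot exteriors in \eqref{eq:splice} is $N$, $E(K_q)$, or the exterior of a closure of $T_m$. It is hyperbolic, by (S4) in the first case and Lemma \ref{lem:hyp} in the last. Since each $E(J_i)$ is a graph manifold, it is the only hyperbolic JSJ piece.

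A homeomorphism $h$ between two such boundaries can therefore be isotoped to match the nontrivial knot exteriors. By Gordon and Luecke \cite{GL89}, it matches their meridians and longitudes, and the matched knots are equal. Filling $N$ along $(f_1,\ell_2)$ gives $S^3_0(K_q)$, while filling along $(\ell_1,f_2)$ gives $S^1\times S^2$. These have different Alexander polynomials. So $h$ respects the indices, and $J_i=J'_i$ for $i=1,2$.

Filling along $(\ell_1,\ell_2)$ gives $\partial W(m,q)\cong\partial W(m',q')$. If $J_1=U$, then Theorem \ref{thm:special} shows that the parameters are equal or related by (b). If $J_1\neq U$, then filling along $\ell_2$ alone gives $E(K_q)\cong E(K_{q'})$. Hence $q=q'$, and $m=m'$ by Lemma \ref{lem:Ohtsuki}.

\smallskip
\textit{Type III.} Write $J=J_1$. The boundary is $Y=E\cup E(J)$, where
\[
E=E(K_0)=E_+\cup\Sigma\cup E_-.
\]
Here $E_\pm$ are the exteriors of the two trefoils, and $\Sigma$ is the product of a pair of pants and a circle, with fiber $\mu_{K_0}$.

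The manifolds $E_\pm$ are JSJ pieces of $Y$. Indeed, their fibers $\pm6\mu+\lambda$ differ from the fiber $\mu$ of $\Sigma$, which settles all cases but $J=U$, $|m|=1$. In that case $E_+$ is glued directly to $E_-$, and the fibers do not match, because a Seifert homology sphere has pairwise coprime multiplicities. Thus $Y$ is a toroidal graph manifold.

Suppose that also $Y=E'\cup E(J')$, with parameter $m'$ and $E'=E'_+\cup\Sigma'\cup E'_-$. By Lemma \ref{lem:Ohtsuki}, $m=m'$. To \textit{pinch} a knot exterior in $Y$ means to replace it by the solid torus whose meridian is its longitude. Pinching $E_+$ and $E_-$ turns $Y$ into $S^3$, and the core of each new solid torus is the knot $J$. So if $\{E'_+,E'_-\}=\{E_+,E_-\}$, then $J=J'$.

Otherwise, those of the pieces $E'_\pm$ which are not among $E_\pm$ lie in $E(J)$, because the piece containing $\Sigma$ has more than one boundary torus. In particular $J\neq U$, and likewise $J'\neq U$. Pinching $E'_+$ and $E'_-$ gives $S^3=E^*\cup Z$, where $E^*$ is the exterior of $K_0$ or of a trefoil, and $Z$ comes from $E(J)$. A torus in $S^3$ is compressible, so $Z$ is a solid torus. Its meridian is the null-homologous slope $\lambda_J=\ell_1$. Thus $(-1/m)$-surgery on a nontrivial knot gives $S^3$, and so $m=0$.

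The JSJ pieces of $E(J)$ are the composing spaces, cable spaces and torus knot exteriors given by the construction of $J$ \cite{Bud06}. The outermost one has fiber $\mu_J$ or $2r\mu_J+\lambda_J$ with $r$ odd. As $m=0$, the fiber of $\Sigma$ is $\lambda_J$, so $\Sigma$ is a JSJ piece. Among its three complementary components, $E(J)$ is the only one in which the fiber is null-homologous. The same holds for $\Sigma'$. So $\Sigma=\Sigma'$ would imply $E=E'$, which we have excluded. Since $\Sigma$ is the only neighbor of $E_\pm$, and $\Sigma'$ the only neighbor of $E'_\pm$, we conclude that $E'\subset E(J)$.

Therefore $J$ is obtained from $K_0$ by a sequence of cablings and sums with nontrivial knots. Since $Z$ is a solid torus, the same sequence applied to $U$ gives $U$. Each step must then be $C_{\pm1}$, so $J=C_{\varepsilon_1}\cdots C_{\varepsilon_k}(K_0)$ with $k\geq0$. The part of $Y$ between $E$ and $E'$ is the exterior of the link $\Lambda_1\cup\Lambda_2$ above. Reading it from the other end gives $J'=C_{\varepsilon_k}\cdots C_{\varepsilon_1}(K_0)$, which is (c).
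\end{proof}

Corollary \ref{cor:rigid} is immediate.

\begin{proof}[Proof of Theorem \ref{thm:few}]
A diffeomorphism of $\partial W(m,q)$ which preserves $\gamma_2$ also preserves its Seifert framing, so it extends over the second 2-handle. The remainder is $S^1\times B^3$, and every diffeomorphism of $S^1\times S^2$ extends over it. So it suffices to find an isotopic map preserving $\gamma_2$.

Suppose that the theorem fails for an infinite sequence of pairs. These have $m\neq0$, since every diffeomorphism of $S^3$ extends over $B^4$. After passing to a subsequence, the parity of $q$ is constant, and each of $m$ and $q$ is either constant or tends to $\pm\infty$. The boundaries are then longer and longer Dehn fillings of a fixed hyperbolic manifold: $N$, $E(K_q)$, or the exterior of a closure of $T_m$. Eventually they are hyperbolic, and the cores of the fillings are their shortest geodesics. By Mostow rigidity and \cite{GMT03}, every diffeomorphism is isotopic to an isometry, which preserves the union of the cores.

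If $m$ is constant, the only core is $\gamma_2$. If neither parameter is constant, the cores are $\gamma_1$ and $\gamma_2$. They cannot be exchanged, as their $0$-surgeries are $S^3_0(K_q)$ and $S^1\times S^2$.

If $q$ is constant, we get a symmetry of $K_q$. The symmetry group of $K_q$ has order two, by \cite{BZ87} for $|q|\geq4$ and by \cite{KS92} for $|q|=2$. It is generated by the rotation that turns each column upside down, and this preserves $\gamma_2$ by Lemma \ref{lem:pretzel}. In every case the diffeomorphism extends, a contradiction.
\end{proof}

The next lemma is the source of all our examples. For $J=U$, its second part is essentially contained in \cite{Nao15}. Write $K=K_{-3}$ and $\gamma=\gamma_2\subset E(K)$, and let $\overline{tb}(J)$ be the maximal Thurston--Bennequin number of $J$.

\begin{lemma}\label{lem:Stein}
There is a knot $\gamma'\subset E(K)$ with the following properties.
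\begin{enumerate}
\item $K$ is strongly invertible, and every diffeomorphism of $E(K)$ acting by $-1$ on $H_1(\partial E(K))$ takes $\gamma$ to $\gamma'$ up to isotopy.
\item For any oriented knot $J$ and any $m\leq\overline{tb}(J)$, the manifold $W(m,-3;J,U)$ is a Stein domain in which $\gamma$ is smoothly slice and $\gamma'$ is not.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the ends of the cap and cup of $T_0$ in positions $1,2$, and the vertical strand in position $3$. Let $\sigma$ be the positive crossing of positions $2$ and $3$. Let $L$ be the closure of $T_0\sigma$ around a dotted circle $c$. The knot $L$ reads the word $aba^{-1}b^{-2}$, so it represents $L_2$ for $\tilde A$, and its framing coefficient $k$ determines $q$ up to an additive constant by $q=2k+\mathrm{const}$.

On a sphere with three holes, the Dehn twist around two holes equals the Dehn twist around the third. Hence replacing $(\sigma,k)$ by $(\sigma^{-1},k-3)$ changes neither the framed knot in $S^1\times S^2$ nor $\kappa$. So taking the mirror image replaces $k$ by $3-k$. It follows that $q=2k-3$, in agreement with \cite[Lemma 3.3]{Nao15}.

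Take $k=0$. Then $K$ is the knot $\kappa$ in the $(0,0)$-surgery on $c\cup L$, and $\gamma$ is the meridian of $L$. Let $\gamma'$ be the meridian of $c$.

\smallskip
(1) Draw $L$ in a horizontal annulus with position $1$ innermost, and let $c$ be the vertical axis. The vertical cylinder between positions $1$ and $2$ contains $\Delta$. Capping it off gives a sphere $S$ which meets $L$ in $p,p'$ and meets $c$ in two points. The curve $\kappa\subset S$ separates these two pairs.

The arc of $L$ inside $S$ winds once around $c$, and the arc outside winds twice with one crossing. Each is a helix that can be pushed into $S$ in the complement of $c$. So $S$ is a two-bridge sphere for $c\cup L$.

The Klein four-group $G$ of rotations of the four-punctured sphere extends over both rational tangles, and can be chosen to preserve $\kappa$. Two of its elements exchange $c$ with $L$ and reverse $\kappa$. The other two preserve the orientation of $\kappa$. The action extends over the surgery, so $G$ acts on $(S^3,K)$ and contains two strong inversions, each exchanging $\gamma$ and $\gamma'$. As $E(K)$ is hyperbolic, $G$ injects into the symmetry group of $K$. For $9_{46}$ this group has order four \cite{KS92}, which proves (1).

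\smallskip
(2) Draw a Legendrian front with three horizontal strands over the 1-handle and the crossing $\sigma$. Draw the cap and cup as a right cusp and a left cusp which overlap in two crossings. All three crossings are positive, so this is the closure of $T_{-1}\sigma$, and $tb=3-1=2$. Stretch the bigon of the clasp so that its two sides run parallel along an interval. They are oppositely oriented, and $\kappa$ surrounds them.

Cut open a Legendrian representative of $J$ with $tb=m$. We get a long knot with Thurston--Bennequin number $m+1$. Replace the two parallel arcs by this long knot and its vertical push-off. This ties the two strands into $J$ with $-1+(m+1)=m$ full twists. The result, with framing $0$, is the diagram of $W(m,-3;J,U)$ after the first 2-handle is cancelled.

Each crossing of $J$ adds four crossings of total sign zero. Each cusp of $J$ adds two cusps and one positive crossing. So we still have $tb=2$, and the manifold is Stein.

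The knot $\gamma$ bounds the cocore of the 2-handle. The knot $\gamma'$ is a horizontal Legendrian line over the 1-handle, with $tb=0$ in the diagram. The linking matrix is $\left(\begin{smallmatrix}0&\pm1\\ \pm1&0\end{smallmatrix}\right)$, so the zero framing of $\gamma'$ in the diagram is its Seifert framing in the boundary. Hence $\gamma'$ is not slice.
\end{proof}

\begin{corollary}\label{cor:cork}
If $J$ is strongly invertible and $m\leq\overline{tb}(J)$, then $W(m,-3;J,U)$ is a cork.
\end{corollary}

\begin{proof}
Strong inversions of $K$ and $J$ both restrict to the elliptic involution of the boundary torus. So they glue to an involution of $E(K)\cup E(J)$, and this takes the slice knot $\gamma$ to the non-slice knot $\gamma'$.
\end{proof}

\begin{remark}
Let $J$ be a trefoil. Theorem \ref{thm:main} shows that these corks have shadow complexity $1$ and are not among the $W(m,q)$. So Corollary 1.3(2) in the first arXiv version of \cite{Nao15} must be read as a statement about special shadows.
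\end{remark}

\subsection{The case of $n$ true vertices}
Suppose that $(B^4,J)$ has a shadow with $n-1$ true vertices. By (S3), $W(m,-3;J,U)$ has a shadow with $n$ true vertices. Its boundary is $E(K)\cup E(J)$, and both parts have incompressible boundary if $J\neq U$. So (S4) gives $\shc(W(m,-3;J,U))=n$ provided that
\begin{equation}\label{eq:vol}
\mathrm{vol}(E(K))+\vtet\|E(J)\|>2(n-1)\voct .
\end{equation}
For fixed $J$ we let $m$ range over the negative integers with $m\leq\overline{tb}(J)$. The boundaries have $\lambda_1=12m$ by Lemma \ref{lem:Ohtsuki}. So the manifolds are Mazur type, and they are mutually non-homeomorphic with either orientation.

\begin{proof}[Proof of Theorem \ref{thm:all}]
(1) The case $n=1$ is given by Naoe's corks $W(m,-3)$, so let $n\geq2$. Let $F$ be the linear plumbing of $n$ unknotted bands with $k_1,\dots,k_n$ half twists, where $k_1$ is odd and the other $k_i$ are even. The mod $2$ intersection form of $F$ is nondegenerate, so $J=\partial F$ is a knot. It is a two-bridge knot, hence strongly invertible.

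Push $F$ into $B^4$ and attach a disk along the core of each band. This gives a shadow of $(B^4,J)$, whose true vertices are the $n-1$ intersection points of consecutive cores. Its singular set is connected, and its regions are the $n$ disks and one annulus adjacent to $J$.

Thus $E(J)$ is obtained from a hyperbolic manifold of volume $2(n-1)\voct$, as in (S4), by filling $n$ cusps. The filling slopes tend to infinity with the $|k_i|$. By Thurston's Dehn filling theorem, $J$ is hyperbolic and satisfies \eqref{eq:vol} when all $|k_i|$ are large. By Corollary \ref{cor:cork}, the manifolds $W(m,-3;J,U)$ are corks with $\shc=n$.

In their shadow with $n$ true vertices, every region is a disk except one annulus, which joins the two components of the singular set. Apply Turaev's $0\to2$ move \cite{Tur94} along an arc crossing this annulus. It adds two true vertices and a bigon, and cuts the annulus into a disk. Hence $\spc\leq n+2$.

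\medskip
(2) Let $3_1$ be a trefoil, and let $J_0$ be the knot $\gamma_1$ in $\partial W(0,1;U,3_1)=S^3$. Then $E(J_0)=N\cup E(3_1)$, and so $\vtet\|E(J_0)\|=2\voct$.

The attaching and belt circles of a 2-handle form a Hopf link in its boundary. This link has a shadow without true vertices, namely a disk of gleam $\pm1$ with two annuli attached along its boundary. Using it for the first 2-handle, we get a shadow of $(B^4,J_0)$ with one true vertex.

We claim that $J_0$ is not invertible. An inversion would preserve the JSJ piece $E(3_1)$. It would therefore induce an automorphism, acting by $-1$ on the abelianization, of
\[
\pi_1E(J_0)/\langle\!\langle\pi_1E(3_1)\rangle\!\rangle
=\pi_1N/\langle\!\langle f_2,\ell_2\rangle\!\rangle
=\langle a,b\mid aba^{-1}b^{-2}\rangle .
\]
For the last equality, note that $L_1$ meets a sphere of $\partial H$ once, so $f_1$ is null-homotopic in $\partial H\setminus L_1$. The commutator subgroup of this group is $\Z[\frac12]$, on which $a$ acts by $2$ and $a^{-1}$ by $\frac12$. These two automorphisms of $\Z[\frac12]$ are not conjugate, which proves the claim.

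Let $J$ be the connected sum of $n-1$ equally oriented copies of $J_0$, and let $J^r$ be its reverse. By uniqueness of prime decompositions, $J$ is not invertible. It has a shadow with $n-1$ true vertices and satisfies \eqref{eq:vol}. Put
\[
M=W(m,-3;J,U),\qquad M'=W(m,-3;J^r,U).
\]
Both are Stein Mazur manifolds with $\shc=n$. Their boundaries are both of the form $E(K)\cup E(J)$, with gluing maps that differ by $-1$. A strong inversion of $E(K)$ and the identity of $E(J)$ give a diffeomorphism $\partial M\to\partial M'$. Hence $M$ and $M'$ are homeomorphic.

Suppose that $\varphi:M\to M'$ is a diffeomorphism, possibly reversing orientation. Both boundaries have $\lambda_1=12m\neq0$, so in fact $\varphi$ preserves orientation. In each boundary, $E(K)$ is the only hyperbolic JSJ piece with one cusp. So after an isotopy $\varphi$ preserves $E(K)$ and $E(J)$.

By \cite{GL89} and the non-invertibility of $J$, the map $\varphi$ acts trivially on $H_1(\partial E(J))$. It therefore acts by $-1$ on $H_1(\partial E(K))$, and takes $\gamma$ to $\gamma'$ by Lemma \ref{lem:Stein}(1). But $\gamma$ is slice in $M$ and $\gamma'$ is not slice in $M'$. This contradiction shows that the pair is exotic.

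The last assertion of the theorem follows from Corollary \ref{cor:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bing}]
The singular set of Bing's house consists of two vertices, a loop at each of them, and two edges joining them. Each partition is attached once along one of the loops. By Lemma \ref{lem:cancel}, $B(l,m,n)$ is $S^1\times B^3$ with a 2-handle attached along a knot obtained by stacking $T_m$ and $T_n$.

If $mn=0$, this knot meets a level sphere once, and the handles cancel. If $mn\neq0$, the knot is hyperbolic by Lemma \ref{lem:hyp}. If the boundary were $S^3$, the belt circle would be a hyperbolic knot in $S^3$ with a surgery giving $S^1\times S^2$. This is impossible by Gabai's theorem \cite{Gab87}.
\end{proof}

\end{document}
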